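# Word Measures on Wreath Products: The Optimal Bound for Stable Characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word $w$ in a free group induces a probability measure on the wreath product $G\wr S_n$ of any compact group $G$. Shomroni approximated the $w$-expectations of the stable irreducible characters whose dimension is linear in $n$. We treat all stable irreducible characters. If $w\neq 1$ is not a proper power and $\dim\chi=\Theta(n^d)$ with $d\ge1$, then $\mathbb E_w[\chi]=O(n^{2-d-\pi(w)})$, where $\pi(w)$ is the primitivity rank. The exponent is attained for all values of $d$ and $\pi(w)$. We also disprove the conjecture of Puder and Shomroni that the decay is governed by the stable primitivity rank. It fails already for the character $(n-2,2)$ of $S_n$.

## 1. Introduction

This paper concerns the decay, as $n\to\infty$, of the Fourier coefficients of word measures on $G\wr S_n=G^n\rtimes S_n$, where $G$ is a fixed compact group.

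### Word measures and primitivity ranks

Let $H$ be a finitely generated subgroup of the free group $F_r$, let $w\in H$, and let $f$ be a class function on a compact group. We write $\mathbb E_{w\to H}[f]$ for the expectation of $f(\alpha(w))$, where $\alpha$ is a Haar-random homomorphism from $H$ to that group. We abbreviate $\mathbb E_w=\mathbb E_{w\to F_r}$.

The **primitivity rank** $\pi(w)$ is the least rank of a subgroup containing $w$ as a non-primitive element. It is $\infty$ if $w$ is primitive. Puder and Parzanchevski [PP15, Theorem 1.8] proved that the character $\mathrm{std}=\#\mathrm{fix}-1$ of $S_n$ satisfies
$$\mathbb E_w[\mathrm{std}]=\Theta\big(n^{1-\pi(w)}\big).\tag{1}$$

Shomroni extended this to wreath products. Each irreducible character $\phi\in\hat G$ gives an irreducible character of $G\wr S_n$,
$$\chi_{\phi,n}(v,\sigma)=\sum_{i:\,\sigma(i)=i}\phi(v(i))-\mathbb 1_{\phi=\mathbf 1}.$$
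For $\phi\ne\mathbf 1$, let $\pi_\phi(w)$ be the least rank of a subgroup $H\ni w$ with $\mathbb E_{w\to H}[\phi]\neq0$. Put $\pi_{\mathbf 1}=\pi$. We always have $\pi_\phi\geq\pi$.

**Theorem 1.1** ([Sho23I, Theorem 1.9])**.** *For an explicit constant $\mathscr C_\phi(w)$,*
$$\mathbb E_w[\chi_{\phi,n}]=\mathscr C_\phi(w)\,n^{1-\pi_\phi(w)}+O\big(n^{-\pi_\phi(w)}\big).$$

### Statement of the Main Result

The characters $\chi_{\phi,n}$ are the members of degree one in the following family.

**Definition 1.2** (Stable irreducible characters)**.** The irreducible characters of $G\wr S_n$ are indexed by the partition-valued functions on $\hat G$ of total size $n$ (see [PS25, §2]). Let $\vec\mu$ be such a function of total size $d$. For large $n$, add to the partition $\vec\mu(\mathbf 1)$ a first row of length $n-d$. The resulting character $\chi_{\vec\mu,n}$ is a **stable irreducible character of degree $d$**. Its dimension is $\Theta(n^d)$.

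For a partition $\mu\vdash d$, we write $\chi_{\mu,n}$ for the character $(n-d,\mu)$ of $S_n$. By inflation, it is a stable irreducible character of $G\wr S_n$ for every $G$.

**Theorem 1.3** (Main Result)**.** *Let $1\ne w\in F_r$ be a word that is not a proper power, let $G$ be a compact group, and let $\chi_{\vec\mu,n}$ have degree $d\geq1$. Then*
$$\mathbb E_w[\chi_{\vec\mu,n}]=O\big(n^{2-d-\pi(w)}\big).$$
*If $\vec\mu$ is supported on linear characters, then $\pi(w)$ can be replaced by $\pi_\psi(w)$, where $\psi=\prod_\phi\phi^{|\vec\mu(\phi)|}$.*

Implied constants may depend on everything except $n$. For $d=1$, the first bound is the bound $O(n^{1-\pi(w)})$ implied by Theorem 1.1. Each further degree gains a factor of $n$. Unlike Theorem 1.1, our result does not identify a leading coefficient. Its exponent, however, cannot be improved.

**Theorem 1.4** (Optimality)**.** *Let $\mu\vdash d\geq 1$ and $p\geq2$. Suppose that $\mu$ is a hook, for example $\mu=(d)$, or that $p\geq d+1$. Then there is a word $w$ with $\pi(w)=p$ and*
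$$|\mathbb E_w[\chi_{\mu,n}]|=\Theta\big(n^{2-d-p}\big).$$

Here are the earlier bounds that apply to every non-power $w\ne1$.

| Characters | Bound | Paper |
|---|---|---|
| $G\wr S_n$, $d=1$ | $n^{1-\pi_\phi(w)}$ | [PP15], [Sho23I] |
| $G\wr S_n$, $G$ finite, $d\geq2$ | $n^{-\pi(w)}$ | [HP22] for $S_n$, [Sho23II] |
| $S_n$, all $d$ | $n^{-d}$ | [Cas24] |
| $G\wr S_n$, $\vec\mu(\mathbf 1)=\emptyset$ | $n^{-d\cdot s\pi(w)}$ (see Definition 1.5) | [PS25, Theorem 1.5] |
| $G\wr S_n$, all $\vec\mu$ | $n^{2-d-\pi(w)}$ | Current |

For $S_n$, Theorem 1.3 is strictly stronger than both [HP22] and [Cas24] whenever $d\geq3$ and $3\le\pi(w)<\infty$.

Hanany and Puder conjectured the bound $O((\dim\chi)^{1-\pi(w)})$; see [HP22, Conjecture 1.8] and [Sho23I, Conjecture 1.10]. Ta Shma [TS26] proved it for $S_n$ and generic words, and found the counterexample $(abab^{-1})^2cac^{-1}$. The words in Theorem 1.4 form a family modelled on that example. Letting $d\to\infty$, they show that no bound $O((\dim\chi)^{-1-\varepsilon})$ holds with $\varepsilon>0$ depending only on $\pi(w)$.

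### Additional Results

The proposed replacement for the Hanany–Puder conjecture uses an invariant due to Wilton. We write $\mathrm{EC}$ for the Euler characteristic of a graph.

**Definition 1.5** (Stable primitivity rank; see [PS23, §4])**.** Let $S$ be the labeled cycle that reads the cyclic reduction of $w$. Consider an $m$-fold covering $P\to S$, possibly disconnected, and a label-preserving map from $P$ to a connected Stallings core graph $\Gamma$. Require this map to be

- **efficient:** it is injective on each fiber of $P\to S$;
- **algebraic:** the components of $P$ cannot be conjugated into the factors of a non-trivial free splitting of $\pi_1(\Gamma)$;
- not an isomorphism.

Then $s\pi(w)$ is the infimum of $-\mathrm{EC}(\Gamma)/m$ over all such data.

Puder and Shomroni [PS23, Conjecture 1.2] conjectured that $s\pi(w)$ is the best exponent valid for all stable irreducible characters of $S_n$. In particular, they conjectured that
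$$\mathbb E_w[\chi]=O\big((\dim\chi)^{-s\pi(w)}\big).\tag{2}$$
This holds in $F_2$ by [Cas24]. It holds for generic words, and for words of length at most $10$ in $F_4$, by [TS26], where the general case is left open. It also holds for the wreath product characters with $\vec\mu(\mathbf 1)=\emptyset$ [PS25]. We show that it is false in general.

**Theorem 1.6.** *Let $\chi=\chi_{(2),n}$. For every $K$ there is a non-primitive, non-power word $w$ such that, for all large $n$,*
$$\mathbb E_w[\chi]\geq(\dim\chi)^{K-s\pi(w)}.$$

By inflation, (2) fails for $G\wr S_n$ for every compact group $G$.

### Overview of the paper

- **Section 2** recalls core graphs, describes the projection onto a stable representation, and gives the form of the Louder–Wilton dependence theorem that we need.
- **Section 3** expands $\mathbb E_{w\to H}[\chi]$ as a sum over diagrams whose weights do not depend on $H$. This lets us combine Cassidy's cancellation [Cas24] with the Möbius inversion of [PP15].
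- **Section 4** proves Theorems 1.3 and 1.4.
- **Section 5** proves Theorem 1.6. From the earlier proofs it uses only Subsection 4.2.
- **Appendix A** lists open questions.

## 2. Core Graphs, Stable Projections, and Dependence

### Core graphs

Fix a basis $B$ of $F_r$. Conjugating if necessary, we assume that $w\neq 1$ is cyclically reduced. Its core graph $S=\Gamma_B(w)$ is then a cycle with directed, labeled edges.

Let $\mathcal Q_B(w)$ be the finite set of subgroups $H\ni w$ for which $S\to\Gamma_B(H)$ is onto, ordered by inclusion. These are the folded quotients of $S$, and $H\le H'$ if and only if $S\to\Gamma_B(H')$ factors through $\Gamma_B(H)$. The largest element is a free factor of $F_r$, so $\mathbb E_{w\to H}=\mathbb E_w$ for that element.

To compute $\mathbb E_{w\to H}$, one may place independent Haar-random elements on the edges of $\Gamma_B(H)$ and multiply them along the path of $w$ [Sho23I, §2].

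### The projection onto a stable representation

Fix $\vec\mu$ of size $d\geq1$. List characters $\phi_1,\dots,\phi_d$ so that each $\phi\in\hat G$ appears $|\vec\mu(\phi)|$ times. Let $(\Phi_j,V_j)$ be a unitary representation with character $\phi_j$, and put $V=V_1\otimes\dots\otimes V_d$. Define
$$U=\bigoplus_I e_I\otimes V,$$
where $I$ runs over the injective $d$-tuples in $[n]$. A permutation $\sigma$ sends $e_I\otimes x$ to $e_{\sigma I}\otimes x$. An element $v\in G^n$ acts on $e_I\otimes V$ by $\bigotimes_j\Phi_j(v(I_j))$. Thus $U$ is induced from the representation $V\boxtimes\mathbf 1$ of $G^d\times(G\wr S_{n-d})$.

Let $\rho$ afford $\chi=\chi_{\vec\mu,n}$. A Specht module has a non-zero $S_m$-fixed vector if and only if its first row has length at least $m$. The usual construction of $\rho$ by induction therefore gives two facts:

- $\rho$ embeds in $U$, by Frobenius reciprocity;
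- $\rho$ has no non-zero vector fixed by $G\wr S_{n-d+1}$.

Let $\Pi$ be the orthogonal projection onto one copy of $\rho$ in $U$. Denote its blocks by $\Pi(I,I')\in\mathrm{End}(V)$.

**Lemma 2.1.**

1. *Suppose $\phi_j=\mathbf 1$. Then the sum of $\Pi(I,I')$ over all allowed values of $I'_j$, with the other entries fixed, is zero. The same holds for $I_j$.*
2. *$\|\Pi(I,I')\|=O(n^{-m})$, where $m$ is the number of entries of $I'$ that do not appear in $I$.*

*Proof.* (1) The corresponding sum of the vectors $e_{I'}\otimes x$ is fixed by a conjugate of $G\wr S_{n-d+1}$, so $\Pi$ annihilates it. For $I_j$, take adjoints.

(2) We use induction on $m$. The case $m=0$ is clear. Suppose $I'_j$ does not appear in $I$.

If $\phi_j\neq\mathbf 1$, consider the copy of $G$ at the coordinate $I'_j$. It acts trivially on $e_I\otimes V$ and has no fixed vectors in $e_{I'}\otimes V$. Since $\Pi$ commutes with it, $\Pi(I,I')=0$.

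If $\phi_j=\mathbf 1$, consider the vanishing sum in (1). By $S_n$-equivariance, every term whose $j$-th entry is outside $I$ equals $\Pi(I,I')$, and there are at least $n-2d$ such terms. There are at most $d$ other terms, and each is $O(n^{-(m-1)})$. ∎

### The dependence theorem

The next result is a form of the dependence theorem of Louder and Wilton [LW22]. Its relevance to word measures was pointed out in [HP22]. We need it for graphs $\Delta$ that may be unfolded and disconnected, so we include their argument.

In this subsection, $S$ and the bouquet $\Omega$ have each edge subdivided into two halves.

**Theorem 2.2.** *Suppose $w$ is not a proper power. Let $P\to S$ be a $d$-fold covering, and let $P\to\Delta$ be a surjective morphism of graphs over $\Omega$. Assume that every edge of $\Delta$ has at least two preimages, and that its preimages lie over distinct edges of $S$. Let $W$ be the pushout of $\Delta\leftarrow P\to S$. Then*
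$$\mathrm{EC}(\Delta)+d-1\le\mathrm{EC}(W).$$

*Proof.* By [LW17], a non-power has a **stacking**. This is a total order on each fiber $S_x$, where $x$ is a vertex or an edge of $\Omega$, such that the incidence maps are strictly increasing. Reversing all the orders gives another stacking.

For each cell $x$ of $\Omega$, let $B_x$ be the bipartite graph with vertex set $S_x\sqcup\Delta_x$ and edge set $P_x$. Its components are the cells of $W$ over $x$.

For $s\in S_x$, consider the subgraph of $B_x$ induced on $\Delta_x\cup\{s'\in S_x:s'<s\}$. Let $\kappa(s)$ be the number of its components that are adjacent to $s$. Adding the elements of $S_x$ in increasing order gives
$$|W_x|=|\Delta_x|+\sum_{s\in S_x}(1-\kappa(s)).$$
Since $S$ is a cycle, it follows that
$$\mathrm{EC}(W)-\mathrm{EC}(\Delta)=\sum_{e\in E(S)}\kappa(e)-\sum_{v\in V(S)}\kappa(v).$$

Let $v$ be an endpoint of $e$. The incidence map sends the neighbors of $e$ onto the neighbors of $v$, and it sends the subgraph below $e$ into the subgraph below $v$. Hence $\kappa(v)\le\kappa(e)$. The right-hand side above is therefore half the total variation of $\kappa$ around $S$. In particular, it is at least $\max\kappa-\min\kappa$.

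Fix an edge $x$ with $S_x\ne\emptyset$. By hypothesis $B_x$ is a simple graph, so the lowest element of $S_x$ has $\kappa=d$. It remains to find an $s$ with $\kappa(s)=1$, and we may assume $d\geq2$.

All degrees in $B_x$ are then at least two. An end block of $B_x$ is thus 2-connected, contains at least two elements of $S_x$, and contains at most one cut vertex of $B_x$. Reversing the stacking if necessary, we may assume that the highest element $s\in S_x$ of this block is not a cut vertex. All neighbors of $s$ lie in the block, and the block stays connected when $s$ is deleted. So $\kappa(s)=1$. ∎

## 3. The Diagram Expansion Lemma

Let $w\neq1$ be a cyclically reduced non-power, and let $S$ again be unsubdivided. The elements of $T=E(S)\times[d]$ are called **strands**. Partitions of $T$ are ordered by refinement, $|\tau|$ is the number of blocks of $\tau$, and $\operatorname{m\ddot ob}$ is the Möbius function of the partition lattice. For each partition, fix a total order on its blocks.

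**Definition 3.1** (Diagrams)**.** A **diagram** is a tuple $D=(\tau,\alpha^-,\alpha^+,\lambda)$ with the following properties.

- $\tau\le\alpha^-$ and $\tau\le\alpha^+$ are partitions of $T$.
- Every block of $\alpha^\pm$ has at least two strands, and its strands lie over distinct, equally labeled edges of $S$.
- $\lambda$ assigns to each block of $\tau$ a finite, possibly empty, sequence of earlier blocks with the same label. The total length of these sequences is $|\lambda|$.

Two edges of $S$ are **tied** by $D$ if they lie under a common block of $\alpha^-$ or of $\alpha^+$, or if one lies under a block $b$ of $\tau$ and the other under a term of $\lambda(b)$. Identifying tied edges and folding gives a subgroup $H_D\in\mathcal Q_B(w)$.

There are $O(|T|^{2j})$ diagrams with $|\lambda|=j$.

**Lemma 3.2** (The Diagram Expansion Lemma)**.** *There are a constant $C$ and numbers $\mathrm{wt}_n(D)$ such that the following hold for all large $n$.*

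1. *For every $H\in\mathcal Q_B(w)$,*
$$\mathbb E_{w\to H}[\chi]=\sum_{D:\,H_D\le H}\mathrm{wt}_n(D).$$
2. *For every diagram $D$,*
$$|\mathrm{wt}_n(D)|\le C\min\big(n^{2-d-\mathrm{rk}(H_D)},\ n^{|T|-|\lambda|}\big).$$

*Proof of (1).* Following [Cas24], we insert the projection between consecutive letters:
$$\chi(g_1\cdots g_\ell)=\mathrm{tr}\big(\Pi\,U(g_1)\,\Pi\,U(g_2)\cdots\Pi\,U(g_\ell)\big).$$
Expand this trace in blocks. Each edge $e$ of $S$ receives a tuple $I^-_e$ at its origin and a tuple $I_e^+$ at its terminus. Each vertex of $S$ contributes the block of $\Pi$ indexed by the two tuples that meet there.

Suppose the image of $e$ in $\Gamma_B(H)$ carries the element $v\sigma$, with $v\in G^n$ and $\sigma\in S_n$. Then $e$ contributes
$$\mathbb 1_{\sigma I_e^+=I_e^-}\cdot\bigotimes_j\Phi_j\big(v(I^-_{e,j})\big),$$
or its adjoint if $w$ crosses $e$ backwards.

The tuples form two functions $i^\pm\colon T\to[n]$. These are **admissible**, meaning injective on each set $\{e\}\times[d]$. Let $\ker i^\pm$ be their partitions into level sets. Let $\hat H$ be the partition of $T$ according to the image of the edge in $\Gamma_B(H)$.

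The average over the permutations vanishes unless
$$\ker i^-\wedge\hat H=\ker i^+\wedge\hat H.$$
Call this common partition $\tau$. For a block $b$ of $\tau$, let $r_H(b)$ be the number of earlier blocks over the same edge of $\Gamma_B(H)$. The average over the permutations equals
$$\prod_{b\in\tau}\frac1{n-r_H(b)}=n^{-|\tau|}\sum_\lambda n^{-|\lambda|}.\tag{3}$$
Here $\lambda$ assigns to each block a finite sequence of earlier blocks over the same edge of $\Gamma_B(H)$.

The $G$-coordinates that occur are independent Haar-random elements, one for each block of $\tau$. Let $A_\tau(i^-,i^+)$ be the expected trace of the product of the blocks of $\Pi$ and the operators $\bigotimes_j\Phi_j(\cdot)^{\pm1}$, with one such element placed on each block of $\tau$. This definition makes sense for every partition $\tau$ and every admissible pair $i^\pm$. It does not involve $H$.

By Möbius inversion,
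$$\mathbb 1_{\ker i\wedge\hat H=\tau}=\sum_{\tau\le\alpha\le\hat H}\operatorname{m\ddot ob}(\tau,\alpha)\,\mathbb 1_{\alpha\le\ker i}.$$
Apply this to both $i^-$ and $i^+$. Let $Z(\tau,\alpha^-,\alpha^+)$ be the sum of $A_\tau(i^-,i^+)$ over the admissible pairs with $\alpha^\pm\le\ker i^\pm$. Then $\mathbb E_{w\to H}[\chi]$ is the sum of
$$\mathrm{wt}_n(\tau,\alpha^-,\alpha^+,\lambda):=\operatorname{m\ddot ob}(\tau,\alpha^-)\operatorname{m\ddot ob}(\tau,\alpha^+)\,Z(\tau,\alpha^-,\alpha^+)\,n^{-|\tau|-|\lambda|}$$
over all $\tau\le\alpha^\pm\le\hat H$ and all $\lambda$ as in (3).

We check that $Z=0$ unless the tuple is a diagram. If a block of $\alpha^\pm$ contains two strands over one edge, then no admissible pair occurs. Now suppose that $\{(e,j)\}$ is a block of $\alpha^-$ or of $\alpha^+$. It is then also a block of $\tau$, and there are two cases.

- If $\phi_j\ne\mathbf 1$, then $A_\tau=0$, because $\int_G\Phi_j=0$.
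- If $\phi_j=\mathbf 1$, the corresponding index $i^\pm(e,j)$ appears in just one block of $\Pi$ and is restricted only by admissibility. So $Z=0$ by Lemma 2.1(1).

Finally, a diagram occurs in the sum for $H$ exactly when its tied edges are identified in $\Gamma_B(H)$. This is the condition $H_D\le H$. ∎

*Proof of (2).* Fix $D$, and let $(i^-,i^+)$ occur in $Z$. At each vertex of $S$, match the equal entries of the two tuples that meet there, and extend this matching arbitrarily to a bijection. Call the added pairs **broken**. The bijections join the strands into a $d$-fold covering $P\to S$ with edge set $T$.

Subdivide $P$. Glue the initial halves of its edges according to $\alpha^-$, and the terminal halves according to $\alpha^+$. Call the resulting graph $\Delta$. Let $v_0\le|T|$ be the number of its vertices that are not midpoints.

Group the terms of $Z$ according to $P$ and the set of broken pairs. The number of groups is bounded. Consider a group with $j$ broken pairs. Each of its terms is $O(n^{-j})$ by Lemma 2.1(2). The partitions $\alpha^\pm$ and the bijections divide the ends of the strands into $v_0$ classes. Omitting the broken pairs leaves at most $v_0+j$ classes, and the indices are constant on each of these. So the group has at most $n^{v_0+j}$ terms and contributes $O(n^{v_0})$. This proves the second bound.

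For the first bound we must show that
$$v_0-|\tau|-|\lambda|\le2-d-\mathrm{rk}(H_D).$$
Consider the bipartite graph whose vertices are the blocks of $\alpha^-$ and of $\alpha^+$, and whose edges are the blocks of $\tau$. It has $|\alpha^-\vee\alpha^+|$ components, so $|\alpha^-\vee\alpha^+|\geq|\alpha^-|+|\alpha^+|-|\tau|$. Hence
$$\mathrm{EC}(\Delta)=v_0+|\alpha^-\vee\alpha^+|-|\alpha^-|-|\alpha^+|\geq v_0-|\tau|.$$

By Definition 3.1, Theorem 2.2 applies to $\Delta$. The subdivision of $\Gamma_B(H_D)$ is obtained from the pushout $W$ by identifying at most $|\lambda|$ pairs of midpoints and then folding. Each identification lowers the Euler characteristic by at most one, and folding never lowers it. Therefore
$$1-\mathrm{rk}(H_D)\ \geq\ \mathrm{EC}(W)-|\lambda|\ \geq\ v_0-|\tau|+(d-1)-|\lambda|.\qquad∎$$

## 4. Proof of Theorems 1.3, 1.4

### 4.1 Proof of the Main Result

Let $\mathcal N$ be the set of $H\in\mathcal Q_B(w)$ in which $w$ is primitive. It is closed downwards, since a primitive element stays primitive in every subgroup that contains it. Since $\chi$ is irreducible and non-trivial, $\mathbb E_{w\to H}[\chi]=0$ for every $H\in\mathcal N$.

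Put $R_H=\sum_{D:\,H_D=H}\mathrm{wt}_n(D)$. Lemma 3.2(1) says that
$$\mathbb E_{w\to H}[\chi]=\sum_{H'\le H}R_{H'}.$$
By induction along the poset, $R_H=0$ for every $H\in\mathcal N$. Consequently
$$\mathbb E_w[\chi]=\sum_{D:\,H_D\notin\mathcal N}\mathrm{wt}_n(D).$$

If $w$ is primitive, this sum is empty. Otherwise $\mathrm{rk}(H_D)\geq\pi(w)$ in every term, so every term is $O(n^{2-d-\pi(w)})$. Only finitely many diagrams have $|\lambda|\le|T|+d+\pi(w)$. By the second bound in Lemma 3.2(2), the remaining diagrams contribute $O(n^{-d-\pi(w)})$ in total. This proves the first assertion.

Now suppose all the $\phi_j$ are linear. If $\psi=\prod_j\phi_j$ is trivial, there is nothing more to prove, so assume $\psi\ne\mathbf 1$.

The element $(g,\dots,g)\in G^n$ acts on $U$ as the scalar $\psi(g)$. Multiplying the image of each basis element of $H$ by an independent random element of this form gives
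$$\mathbb E_{w\to H}[\chi]=\mathbb E_{w\to H}[\psi]\cdot\mathbb E_{w\to H}[\chi].$$
Moreover, $\mathbb E_{w\to H}[\psi]\neq0$ if and only if every homomorphism $H\to\psi(G)$ kills $w$. This property passes to larger subgroups.

So the set $\{H:\mathbb E_{w\to H}[\psi]=0\}$ is closed downwards, and $\mathbb E_{w\to H}[\chi]$ vanishes on it. Taking this set as $\mathcal N$ gives the bound with $\pi_\psi(w)$. ∎

### 4.2 Optimality

From now on the group is $S_n$. For an irreducible character $\psi$ and a uniformly random $x$, we have the classical identities
$$\mathbb E_x\big[\psi(g\,xg'x^{-1})\big]=\frac{\psi(g)\psi(g')}{\dim\psi},\qquad\mathbb E_x\big[\psi(gx^2)\big]=\frac{\psi(g)}{\dim\psi}.\tag{4}$$
They follow from Schur's lemma and the fact that every representation of $S_n$ is real.

For a class function $f$, write $f^{[j]}(g)=f(g^j)$. The stable irreducible characters form a linear basis of the ring of polynomials in the functions $g\mapsto\#\mathrm{fix}(g^j)$ [HP22, Proposition B.2]. This ring is closed under $f\mapsto f^{[j]}$. Hence, for large $n$, the sums over $\psi$ below run over a fixed finite set of stable irreducible characters, and the inner products in them do not depend on $n$.

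**Lemma 4.1.** *Let $\mu,\nu\vdash d\geq1$. Let $r(\mu)\geq1$ be the number of removable boxes of $\mu$, and let $\chi^\mu$ be the character of $S_d$ indexed by $\mu$. For large $n$,*
$$\big\langle\chi_{\mu,n}^{[2]},\mathrm{std}\big\rangle=r(\mu),\qquad\Big\langle\prod_i\mathrm{std}^{[\nu_i]},\ \chi_{\mu,n}\Big\rangle=\chi^\mu(\nu).$$

*Proof.* The inner product of $\chi_{\mu,n}^{[2]}$ with $\#\mathrm{fix}$ is the average of $\chi_{\mu,n}(g^2)$ over $S_{n-1}$. By (4), this average counts the irreducible constituents of the restriction, of which there are $r(\mu)+1$. The inner product with $\mathbf 1$ is $1$. This gives the first formula.

The product $\prod_i\mathrm{std}(g^{\nu_i})$ is the trace of $(g,\gamma)\in S_n\times S_d$ on $\mathrm{std}^{\otimes d}$, where $\gamma$ has cycle type $\nu$. The character $\chi_{\mu,n}$ does not occur in $(\mathbb C^n)^{\otimes j}$ for $j<d$. So we may replace $\mathrm{std}^{\otimes d}$ by $(\mathbb C^n)^{\otimes d}$, and then by the span of the injective tuples. The latter has character
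$$\sum_{\lambda\vdash d}\mathrm{Ind}_{S_d\times S_{n-d}}^{S_n}(\chi^\lambda\boxtimes\mathbf 1)\boxtimes\chi^\lambda.$$
By Pieri's rule, $\chi_{\mu,n}$ occurs only for $\lambda=\mu$, and it occurs there once. ∎

**Proposition 4.2.** *Let $\nu=(\nu_1,\dots,\nu_\ell)\vdash d$ and $q\geq0$, and assume that $p:=\ell+q+1\geq3$. In the free group of rank $p$ on the letters $a,b,c_2,\dots,c_\ell,x_1,\dots,x_q$, put*
$$u=a^{\nu_1}\,(c_2a^{\nu_2}c_2^{-1})\cdots(c_\ell a^{\nu_\ell}c_\ell^{-1})\,x_1^2\cdots x_q^2,\qquad w=u^2\,bab^{-1}.$$
*Then $\pi(w)=p$, and for every $\mu\vdash d$,*
$$\mathbb E_w[\chi_{\mu,n}]=\frac{n^{2-p}}{\dim\chi_{\mu,n}}\Big(r(\mu)\chi^\mu(\nu)+O(n^{-1})\Big).$$

*Proof.* Let $\chi$ be any non-trivial stable irreducible character. Average over $b$, expand $\chi^{[2]}$ in irreducible characters, and then average over the $c_i$, the $x_i$ and $a$. By (4),
$$\mathbb E_w[\chi]=\frac1{\dim\chi}\sum_\psi\big\langle\chi^{[2]},\psi\big\rangle\Big\langle\prod_i\psi^{[\nu_i]},\chi\Big\rangle(\dim\psi)^{2-p}.\tag{5}$$
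The term $\psi=\mathbf 1$ vanishes. The terms in which $\psi$ has degree at least two are $O(n^{2(2-p)})=O(n^{1-p})$. Lemma 4.1 evaluates the term $\psi=\mathrm{std}$, and the formula follows.

Taking $\chi=\mathrm{std}$ in (5) gives $\mathbb E_w[\mathrm{std}]=O(n^{1-p})$, so $\pi(w)\geq p$ by (1). Taking $\mu=(d)$ gives a non-zero expectation, so $w$ is not primitive and $\pi(w)\le p$. ∎

*Proof of Theorem 1.4.* For $p=2$, take $w=[a,b]$. Frobenius' formula gives $\mathbb E_w[\chi]=1/\dim\chi$.

For $p\geq3$, apply Proposition 4.2. If $\mu$ is a hook, take $\nu=(d)$, so that $\chi^\mu(\nu)=\pm1$. If $p\geq d+1$, take $\nu=(1^d)$, so that $\chi^\mu(\nu)>0$. ∎

The choice $\nu=(1,1)$, $q=0$ recovers the word of [TS26].

## 5. The Stable Primitivity Rank

In this section we prove Theorem 1.6. We encode a graph $X$ in a word $w$. The maps in Definition 1.5 then give coverings of $X$ by bridgeless subgraphs. A triangle in $X$ makes these coverings expensive, through the odd-cycle obstruction familiar from matching theory. In the Fourier coefficient, the same triangle costs only a bounded power of $n$.

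### 5.1 The word

Fix an integer $K\geq1$ and put $R=30(K+3)$. Choose an $18$-regular graph $X_0$ on $N\geq10R$ vertices with the following properties.

- Its girth is at least $R$.
- It has three vertices $o_1,o_2,o_3$ at pairwise distances at least $R$.
- Every vertex set $A$ has edge boundary of size $|\partial A|\geq4\min(|A|,N-|A|)$.

Any sufficiently large $18$-regular Ramanujan graph from [LPS88] will do. These graphs have girth tending to infinity and second eigenvalue at most $2\sqrt{17}$, so their edge expansion is at least $(18-2\sqrt{17})/2>4$.

Form $X$ by adding a triangle on new vertices $t_1,t_2,t_3$, together with three **spokes** $o_it_i$. The edges of the triangle are **light**. All other edges are **heavy**, and $M$ denotes their number. Put $q=20(M+N+K)$.

Let $F$ be the free group on the letters $a$, $b$, $x_1,\dots,x_q$, $y_v$ for $v\in V(X)$, and $s_e$ for $e\in E(X)$. Orient and order the edges of $X$ arbitrarily. For $e=uv$, put $w_e=y_uy_v^{-1}$. Define
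$$h=\prod_{e\text{ heavy}}s_ew_es_e^{-1},\qquad k=x_1^2\cdots x_q^2\prod_{e\text{ light}}s_ew_es_e^{-1},\qquad w=h\,(a^2k)^2\,bab^{-1}.\tag{6}$$
The word $w$ is cyclically reduced as written. It is not a proper power, since $b$ occurs exactly once with positive exponent.

### 5.2 The Fourier coefficient

Throughout, $\chi=\chi_{(2),n}$, so $\dim\chi=n(n-3)/2$. For an irreducible character $\psi$, put
$$\mathcal Z_\psi=\mathbb E\Big[\prod_{e\text{ heavy}}\chi(w_e)\prod_{e\text{ light}}\psi(w_e)\Big].$$

**Lemma 5.1.** *There is $\varepsilon>0$ such that $\mathcal Z_{\mathrm{std}}\geq\varepsilon n^{-2N-4}$ for large $n$.*

*Proof.* Realize $\mathrm{std}$ on the space $W_1\subset\mathbb R^n$ of vectors with sum zero. Realize $\chi$ on the space $W_2$ of real functions $z$ on the $2$-subsets of $[n]$ such that $\sum_{I\ni i}z(I)=0$ for every $i$.

Let $\omega_I$ be the orthogonal projection to $W_2$ of the indicator of $I$, and put $\theta=\dim\chi/\binom n2=\frac{n-3}{n-1}$. Symmetry and the zero-sum conditions give
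$$\langle\omega_I,\omega_{I'}\rangle=\theta,\quad\frac{-\theta}{n-2},\quad\frac{2\theta}{(n-2)(n-3)}\qquad\text{for }|I\cap I'|=2,\,1,\,0.\tag{7}$$
A vector $z\in W_2$ can be viewed as a symmetric matrix $\hat z$ with zero diagonal and zero row sums. Thus $\hat z\in W_1\otimes W_1$, and $\|\hat z\|^2=2\|z\|^2$.

*Positivity.* Place a copy of $W_2$ at each end of every heavy edge, and a copy of $W_1$ at each end of every light edge. For each edge, take the tensor $\sum z\otimes z$ over an orthonormal basis. Let $\zeta$ be the tensor product of these tensors.

Let $y_v$ act on all the factors at $v$. The product inside $\mathcal Z_{\mathrm{std}}$ equals $\langle\zeta,(\bigotimes_vy_v)\zeta\rangle$. The average of $\bigotimes_vy_v$ is the orthogonal projection onto the invariant vectors. So for any non-zero $S_n$-invariant tensors $\xi_v$ at the vertices,
$$\mathcal Z_{\mathrm{std}}\geq\frac{\langle\zeta,\bigotimes_v\xi_v\rangle^2}{\prod_v\|\xi_v\|^2}.\tag{8}$$

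*The test vector.* For $v\in V(X_0)$, take $\xi_v=\sum_I\omega_I^{\otimes\deg_X(v)}$. Then
$$\|\xi_v\|^2\le\sum_{I,I'}\langle\omega_I,\omega_{I'}\rangle^2=\dim\chi.$$
At $t_i$, take $\xi_{t_i}=\sum z\otimes\hat z$ over an orthonormal basis of $W_2$. Its squared norm is $2\dim\chi$. The denominator in (8) is therefore $O(n^{2N+6})$.

The inner product in the numerator is
$$\sum_{(I_v)_{v\in V(X_0)}}\mathrm{tr}\big(\hat\omega_{I_{o_1}}\hat\omega_{I_{o_2}}\hat\omega_{I_{o_3}}\big)\prod_{uv\in E(X_0)}\langle\omega_{I_u},\omega_{I_v}\rangle.\tag{9}$$
It suffices to show that (9) equals $3n+O(1)$.

*Constant labelings.* By (7), the matrix $\hat\omega_{\{1,2\}}/\theta$ has the following eigenvalues:

- $-1$, on $e_1-e_2$;
- $0$, on the constant vector;
- $-\frac{2}{(n-2)(n-3)}$, with multiplicity $n-3$, on the zero-sum vectors supported on $\{3,\dots,n\}$.

Its trace is zero, so the remaining eigenvalue is $1+\frac2{n-2}$. Hence $\mathrm{tr}(\hat\omega_I^3)=6/n+O(n^{-2})$. The $\binom n2$ constant labelings thus contribute $3n+O(1)$ to (9).

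*Other labelings.* Put $A_i=\{v:i\in I_v\}$. In a non-constant labeling, at most one $A_i$ is all of $V(X_0)$, and the number $j$ of proper non-empty sets $A_i$ satisfies $2\le j\le 2N$. There are $O(n^{j+1})$ labelings with a given $j$.

The trace in (9) is bounded. By (7), the product is
$$O\big(n^{-\frac12\sum_i|\partial A_i|}\big)=O(n^{-2j}).$$
So the non-constant labelings contribute $O(n^{-1})$. ∎

**Proposition 5.2.** *There is $\varepsilon>0$ such that $\mathbb E_w[\chi]\geq\varepsilon n^{-(2M+2N+q+9)}$ for large $n$.*

*Proof.* Average first over the letters other than the $y_v$, exactly as in (5). This gives
$$\mathbb E_w[\chi]=(\dim\chi)^{-M-1}\sum_\psi\big\langle\chi^{[2]},\psi\big\rangle\big\langle\psi^{[2]},\chi\big\rangle(\dim\psi)^{-q-3}\,\mathcal Z_\psi.$$
The term $\psi=\mathbf 1$ vanishes. By Lemmas 4.1 and 5.1, the term $\psi=\mathrm{std}$ is at least a positive multiple of $n^{-q-2N-7}$.

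Since $|\mathcal Z_\psi|\le(\dim\chi)^M(\dim\psi)^3$, each of the finitely many other terms is $O(n^{2M-2q})$. This is negligible, because $q>2M+2N+7$. ∎

### 5.3 Coverings by bridgeless subgraphs

A **piece** is a connected bridgeless subgraph of $X$ with at least one edge.

**Lemma 5.3.** *Suppose a multiset of pieces covers each heavy edge exactly $m$ times and each light edge at most $0.55m$ times. Then*
$$\sum_Y(|V(Y)|-2)\geq m(N+K).$$

*Proof.* The spokes form an edge cut, so no piece contains exactly one of them. Let $n_j$ be the number of pieces with $j$ spokes. A piece with two spokes contains a light edge, and a piece with three spokes contains at least two. Thus
$$2n_2+3n_3=3m,\qquad n_2+2n_3\le1.65m.$$
Subtracting shows that at least $1.35m$ pieces meet $X_0$. All summands in the statement are positive, so we discard the other pieces.

For a remaining piece $Y$, put $A_Y=V(Y)\cap V(X_0)$. Every vertex of $A_Y$ lies on a cycle of $Y$. Such a cycle either lies in $X_0$ or contains a path in $X_0$ between two of the $o_i$. Hence $|A_Y|\geq R$.

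Call $Y$ **large** if $|A_Y|>0.9N$. If at least $1.2m$ pieces are large, the sum is at least $1.2m(0.9N-2)\geq m(N+K)$.

Otherwise at least $0.15m$ pieces are not large, and each of these has $|\partial A_Y|\geq4R$. Every piece satisfies
$$18|A_Y|\geq2|E(Y)\cap E(X_0)|+|\partial A_Y|.$$
Summing over the pieces gives
$$\sum_Y(|A_Y|-2)\ \geq\ mN-2.4m+0.15m\Big(\frac{4R}{18}-2\Big)\ =\ m\Big(N+\frac R{30}-2.7\Big)\ \geq\ m(N+K).\qquad∎$$

### 5.4 A lower bound for $s\pi(w)$

Fix a map $P\to\Gamma$ as in Definition 1.5, where $P\to S$ has degree $m$. The graph $\Gamma$ is not a cycle. Indeed, if it were, then $P\to S$ would factor through $P\to\Gamma$ because $w$ is a non-power. Efficiency would then make $P\to\Gamma$ an isomorphism. So $J=\pi_1(\Gamma)\le F$ has rank at least two.

View the universal cover of $\Gamma$ inside the Cayley tree $\mathcal T$ of $F$. The components of $P$ lift to **lines** in $\mathcal T$. Each line is a concatenation of paths reading $w$, which we call the **$w$-paths**. By efficiency, their starting points are distinct and form exactly $m$ orbits under $J$.

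A finite set of edges of $\mathcal T$ **isolates** a member of a family of paths if it meets that member in an odd number of edges, and meets every other member in an even number.

**Lemma 5.4.** *No finite set of edges isolates a $w$-path among the $w$-paths.*

*Proof.* We use generalized Whitehead graphs, as in [CM11]. Choose a basis of $J$ that minimizes the total cyclic length of the components of $P$. Since $P\to\Gamma$ is algebraic, Whitehead's lemma [Sta99] says that their Whitehead graph is connected and has no cut vertex.

Let $\Lambda$ be a finite subtree of the Cayley tree of $J$ in this basis. Define $\mathrm{Wh}(\Lambda)$ to have a vertex for each edge leaving $\Lambda$, and an edge for each line meeting $\Lambda$.

Enlarging $\Lambda$ by one edge has the following effect. One vertex is deleted from $\mathrm{Wh}(\Lambda)$, one vertex is deleted from a copy of the Whitehead graph, and the loose ends are joined in pairs. Inductively, both remainders are connected, and collapsing either remainder to a point recovers the other graph. So every $\mathrm{Wh}(\Lambda)$ is connected and has no cut vertex. As it has at least four vertices, it has no bridge.

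Now suppose that $C$ isolates a $w$-path. Counting edges of $C$ modulo $2$ along rays from a base point defines a locally constant function on $\partial J$. This function separates the two ends of exactly one line. For large $\Lambda$, that line is a bridge of $\mathrm{Wh}(\Lambda)$, a contradiction. ∎

By (6), every $w$-path contains one $h$-path and two $k$-paths. Let $\mathcal F_0$ be the set of all these subpaths. Let $\mathcal F\subseteq\mathcal F_0$ consist of the members that cannot be isolated within $\mathcal F_0$. Both sets are $J$-invariant.

**Lemma 5.5.**

1. *No member of $\mathcal F$ can be isolated within $\mathcal F$.*
2. *$\mathcal F$ contains all $m$ orbits of $h$-paths.*
3. *The number $m'$ of orbits of $k$-paths in $\mathcal F$ is at least $m/2$.*

*Proof.* We add sets of edges modulo $2$. Isolating sets for $\mathcal F_0$ may be chosen without $a$-edges and $b$-edges, and we always choose them so.

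(1) Suppose $C$ isolates a member within $\mathcal F$. It meets only finitely many members of $\mathcal F_0\setminus\mathcal F$ in an odd number of edges. Adding their isolating sets to $C$ isolates the given member within $\mathcal F_0$, a contradiction.

(2) A set isolating an $h$-path would isolate the $w$-path that begins with it, contrary to Lemma 5.4.

(3) Let the last $a$-edge of some $w$-path go from $f$ to $fa$. We claim that $\mathcal F$ contains a $k$-path starting at $fa$ or at $fa^2$.

Suppose not. Let $C$ be the sum of this $a$-edge and of isolating sets for the $k$-paths in $\mathcal F_0$ that start at $fa$ or $fa^2$. A subpath $a^2k$ of a $w$-path contains the chosen $a$-edge if and only if its $k$-part starts at $fa$ or $fa^2$. Hence $C$ meets every such subpath evenly. It also meets every $h$-path evenly. So $C$ isolates the given $w$-path, contrary to Lemma 5.4.

The vertices $f$ form $m$ orbits, and each orbit of $k$-paths accounts for at most two of them. ∎

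**Proposition 5.6.** $\;2\,s\pi(w)\geq2M+2N+q+2K-3$.

*Proof.* All degrees in $\Gamma$ are at least two, and $-\mathrm{EC}(\Gamma)=\sum_f(\deg f-2)/2$. Consequently, if we choose pairwise disjoint sets of half-edges, each set at a single vertex, then
$$-\mathrm{EC}(\Gamma)\geq\sum_{\text{chosen sets }Q}\frac{|Q|-2}2.\tag{10}$$

Each letter $s_e$ or $x_i$ occurs in exactly two positions in $h$ and $k$ together. A path is determined by one of its edges and the position of that edge. By Lemma 5.5(1), applied to a single edge, an $s_e$-edge or $x_i$-edge that $\mathcal F$ uses in one position is also used in the other.

We now choose four kinds of sets.

*Starts of $h$-paths.* Suppose an $h$-path starts at $f$ with the letter $s_e$. Another $h$-path crosses the same edge backwards, and leaves $f$ along the next letter $s_{e'}$. Repeating the argument shows that all $M$ outgoing half-edges labeled $s_e$ with $e$ heavy are present at $f$. This gives $m$ sets of size $M$.

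*Starts of $k$-paths.* Suppose a $k$-path of $\mathcal F$ starts at $f$. Its first edge is also used as a second $x_1$. So the $x_1$-edge entering $f$ is used as a first $x_1$, and hence also as a second $x_1$. The path using it in that position leaves $f$ along $x_2$. Repeating the argument shows that all $2q$ half-edges labeled by the $x_i$ are present at $f$. This gives $m'$ sets of size $2q$.

*Right pieces.* At a vertex $f$ of $\mathcal T$, consider the turns $y_uy_v^{-1}$ made by members of $\mathcal F$. Each such turn is made by at most one path, so these turns form a subgraph of $X$. Its vertices correspond to incoming $y$-edges at $f$, and every member of $\mathcal F$ that uses such an edge makes such a turn.

This subgraph has no bridge. Otherwise, the edges of $\mathcal T$ corresponding to one side of the bridge would isolate a path within $\mathcal F$. So each component $Y$ is a piece, and it gives a set of $|V(Y)|$ half-edges.

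*Left pieces.* Similarly, consider the turns $s_ey_u$ and $y_v^{-1}s_e^{-1}$ at $f$. They involve the incoming $s$-edges and the outgoing $y$-edges. They form the subdivision of a subgraph of $X$, which has no bridge for the same reason. Each component $Y$ gives a set of $|V(Y)|+|E(Y)|$ half-edges.

The four kinds of sets use different types of half-edges, so all the sets are disjoint. As $f$ runs over the vertices of $\Gamma$, the right pieces cover each heavy edge exactly $m$ times and each light edge exactly $m'$ times. The same holds for the left pieces. Therefore (10) gives
$$-\mathrm{EC}(\Gamma)\geq m(M-1)+m'(q-1)+\frac12\sum_{Y\text{ right}}(|V(Y)|-2)+\frac12\sum_{Y\text{ left}}(|V(Y)|-2).$$

If $m'\le0.55m$, then Lemmas 5.3 and 5.5(3) yield
$$\frac{-\mathrm{EC}(\Gamma)}m\geq M-1+\frac{q-1}2+N+K.$$
If $m'>0.55m$, the first two terms alone give the same bound, since $0.05(q-1)\geq N+K$. ∎

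*Proof of Theorem 1.6.* By Proposition 5.2, $w$ is not primitive. Propositions 5.2 and 5.6 give
$$\mathbb E_w[\chi]\geq\varepsilon\,n^{2K-12-2s\pi(w)}\geq(\dim\chi)^{K-7-s\pi(w)}$$
for large $n$. Since $K$ was arbitrary, the theorem follows. ∎

## Appendix A. Open Questions

1. For a non-primitive word $w\ne1$, let $\beta(w)$ be the largest number such that $\mathbb E_w[\chi]=O((\dim\chi)^{-\beta(w)})$ for every stable irreducible character $\chi$ of $S_n$. By Theorem 1.6, $s\pi(w)-\beta(w)$ is unbounded. Is there an absolute constant $c>0$ with $\beta(w)\geq c\cdot s\pi(w)$? Is $\beta(w)$ rational, or computable?
2. Does the coefficient of $n^{2-d-\pi(w)}$ in Theorem 1.3 have a description in terms of subgroups, extending the constant $\mathscr C_\phi(w)$ of Theorem 1.1?

## References

- **[Cas24]** E. Cassidy, *Random permutations acting on $k$-tuples have near-optimal spectral gap for $k=\mathrm{poly}(n)$*, arXiv:2412.13941.
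- **[CM11]** C. Cashen and N. Macura, *Line patterns in free groups*, Geom. Topol. 15 (2011).
- **[HP22]** L. Hanany and D. Puder, *Word measures on symmetric groups*, Int. Math. Res. Not.; arXiv:2009.00897.
- **[LPS88]** A. Lubotzky, R. Phillips and P. Sarnak, *Ramanujan graphs*, Combinatorica 8 (1988).
- **[LW17]** L. Louder and H. Wilton, *Stackings and the W-cycles conjecture*, Canad. Math. Bull. 60 (2017).
- **[LW22]** L. Louder and H. Wilton, *Negative immersions for one-relator groups*, Duke Math. J. 171 (2022); arXiv:1803.02671.
- **[PP15]** D. Puder and O. Parzanchevski, *Measure preserving words are primitive*, J. Amer. Math. Soc. 28 (2015), 63–97.
- **[PS23]** D. Puder and Y. Shomroni, *Stable invariants of words from random matrices*, with an appendix with D. Ernst-West and M. Seidel, arXiv:2311.17733.
- **[PS25]** D. Puder and Y. Shomroni, *Stable invariants of words from random matrices II: formulas and extensions*, arXiv:2509.17271.
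- **[Sho23I]** Y. Shomroni, *Word measures on wreath products I*, arXiv:2305.11285.
- **[Sho23II]** Y. Shomroni, *Word measures on wreath products II*, arXiv:2311.11316.
- **[Sta99]** J. Stallings, *Whitehead graphs on handlebodies*, in Geometric Group Theory Down Under, de Gruyter, 1999.
- **[TS26]** N. Ta Shma, *Cycle counting and character expectations using alternating structures*, arXiv:2608.27593.
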